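\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\scp}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\title[Dissipative half-harmonic flows: an elementary approach]{Dissipative half-harmonic flows with small critical data: an elementary proof in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Melcher and Sakellaris on global strong solutions of the half-harmonic Landau-Lifshitz-Gilbert equation with data small in $\dot H^{\frac n2}$. The approximate problem is an ordinary differential equation, and its a priori bounds follow from the triangle and Cauchy-Schwarz inequalities in Fourier space. The argument applies in every dimension $n\ge1$.
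\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=(-\Delta)^{\frac12}$ be the Fourier multiplier with symbol $|\xi|$, and fix a damping parameter $\lambda>0$. The subject of this note is the equation
\begin{equation}\label{eq:LLG}
\del_t\bs u=\bs u\times\Lambda\bs u+\lambda\,\bs u\times(\bs u\times\Lambda\bs u)
\end{equation}
for maps $\bs u:\R^n\times[0,\infty)\to\St\subset\R^3$. Since $|\bs u|=1$, it can also be written as
\begin{equation}\label{eq:LLG2}
\del_t\bs u+\lambda\Lambda\bs u=\bs u\times\Lambda\bs u+\lambda(\bs u\cdot\Lambda\bs u)\,\bs u .
\end{equation}
As in \cite{MS}, the two nonlinearities on the right are called the Hamiltonian term and the projection term. For $\lambda=0$ one recovers the half-wave maps equation \cite{KrS,LS,GL}. Omitting the Hamiltonian term and taking $\lambda=1$ gives the half-harmonic map heat flow.

Global weak solutions of such dissipative flows were constructed in \cite{PG,SSW}. The heat flow on the circle is studied in \cite{Struwe24,Wettstein}, and on the line it may blow up in infinite time \cite{SWZ}. Melcher and Sakellaris \cite{MS} proved that \eqref{eq:LLG} is globally well posed for $n\le3$ if the data are small in the scale invariant seminorm of $\dot H^{\frac n2}$, and they suggested that the restriction on $n$ might be unnecessary. For the heat flow, Koch and Melcher \cite{KM} have since treated rougher data in all dimensions by a fixed point argument with Carleson measure norms. Their equation does not contain the Hamiltonian term, which is of the same order as the dissipation. We know of no other proof for \eqref{eq:LLG} than the one in \cite{MS}.

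We write $\|f\|_{\dot H^s}=\|\Lambda^sf\|_{L^2}$ and, for $Q\in\St$,
\[
H^s_Q=\{\bs u:\R^n\to\St:\ \bs u-Q\in H^s(\R^n;\R^3)\}.
\]
It is understood that $\Lambda$ and its powers annihilate the constant $Q$. Throughout,
\[
\sigma=\frac{n-1}2,\qquad\text{so that}\qquad \sigma+1=\frac{n+1}2 .
\]

\begin{theorem}\label{thm:main}
For $n\ge1$ and $\lambda>0$ there is $\delta>0$ such that the following holds. If $Q\in\St$ and $\bs u_0\in H^{\frac n2}_Q$ satisfies $\|\bs u_0\|_{\dot H^{\frac n2}}<\delta$, then \eqref{eq:LLG} has exactly one solution with $\bs u(0)=\bs u_0$ in the class
\begin{equation}\label{eq:class}
\bs u\in C^0\big([0,\infty);H^{\frac n2}_Q\big),\qquad
\nabla\bs u,\ \del_t\bs u\in L^2\big((0,\infty);H^{\frac{n-1}2}(\R^n)\big).
\end{equation}
This solution is locally H\"older continuous on $\R^n\times(0,\infty)$ with exponent $\frac12$, it satisfies
\begin{equation}\label{eq:decay}
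\|\nabla\bs u(t)\|_{\dot H^{\frac{n-1}2}}\le\frac{\delta}{\sqrt{\lambda t}}\qquad\text{for all }t>0,
\end{equation}
and $\bs u(t)\to Q$ uniformly as $t\to\infty$.
\end{theorem}

This contains Theorem 1 of \cite{MS}, where $n\le3$ and uniform convergence is obtained for $n=2,3$.

The proof in \cite{MS} adds a second or fourth order operator to $\Lambda$, depending on the dimension, and appeals to the existence theory for the resulting quasilinear parabolic system. The Sobolev norms are then estimated one at a time, using the commutator theorems of Coifman-Rochberg-Weiss and Kato-Ponce and several Gagliardo-Nirenberg inequalities. We lower the order instead, replacing $\Lambda$ by its Yosida approximation $L=\Lambda(1+\eps\Lambda)^{-1}$:
\begin{equation}\label{eq:reg}
\del_t\bs u=\bs u\times L\bs u+\lambda\,\bs u\times(\bs u\times L\bs u).
\end{equation}
As $L$ is bounded, \eqref{eq:reg} is an ordinary differential equation. It preserves the constraint and contains no additional nonlinear terms. After symmetrization in Fourier space, the Hamiltonian and projection terms have symbols obeying the same bound. Hence a single inequality, Lemma \ref{lem:multi}, controls both terms in all the required norms and in all dimensions. No commutator theorem is used, and the only results we quote are the textbook facts listed in Appendix \ref{appendix}, together with the theorems of Picard-Lindel\"of and Rellich.

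Several ingredients are borrowed. From \cite{MS} we keep the test functions $\Lambda^k\bs u$, the continuity argument, the use of Agmon's inequality, and the $L^2$ approach to uniqueness, which goes back to \cite{Struwe85}. Writing $\bs u\cdot\Lambda\bs u$ as a three-term commutator is an idea of Da Lio and Rivi\`ere \cite{DR}. Symmetrization of multilinear symbols is familiar from dispersive equations, see e.g.\ \cite{CKSTT}. Approximation of spin equations by ordinary differential equations appears in \cite{SSB,GL}, and another bounded substitute for $\Lambda$ is used in \cite{KMS} to construct weak solutions of the heat flow. The data are smoothed and projected in the manner of Schoen and Uhlenbeck \cite{SU}.

The proof also covers the heat flow into spheres of any dimension. In that case one uses $\del_t\bs u=(\bs u\cdot L\bs u)\bs u-|\bs u|^2L\bs u$ in place of \eqref{eq:reg} and omits the Hamiltonian terms.

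\subsection*{Notation}
The Fourier transform is normalized by $\widehat{fg}=\hat f*\hat g$, and dot products of complex vectors are bilinear. We always write $\bs v=\bs u-Q$. On the hyperplane
\[
\Gamma_\ell=\{(\xi_1,\dots,\xi_\ell)\in(\R^n)^\ell:\ \xi_1+\dots+\xi_\ell=0\}
\]
we integrate with respect to any $\ell-1$ of the variables. We set $r_i=|\xi_i|$ and denote the least and the greatest of these numbers by $r_{\min}$ and $r_{\max}$. For $f\in L^2$, the scalar function $f^\sharp$ is defined by $\widehat{f^\sharp}=|\hat f|$; it has the same $\dot H^s$ seminorms as $f$. Constants implicit in $\lesssim$ depend only on $n$ unless we say otherwise.

\section{Uniqueness}

No smallness is needed in this section.

\begin{proposition}\label{prop:unique}
Two solutions $\bs u,\tilde{\bs u}$ of \eqref{eq:LLG} in the class \eqref{eq:class} with the same initial value coincide.
\end{proposition}

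\begin{proof}
Let $\bs w=\bs u-\tilde{\bs u}$. We subtract the equations \eqref{eq:LLG2} and test with $\bs w$. Since $\bs u\cdot\bs w=-\tilde{\bs u}\cdot\bs w=\frac12|\bs w|^2$ and $(\bs w\times\Lambda\tilde{\bs u})\cdot\bs w=0$, we get for almost every $t$
\[
\frac12\frac{d}{dt}\|\bs w\|_{L^2}^2+\lambda\|\bs w\|_{\dot H^{\frac12}}^2
=\scp{\bs u\times\Lambda\bs w}{\bs w}
+\frac\lambda2\int(\bs u\cdot\Lambda\bs u+\tilde{\bs u}\cdot\Lambda\tilde{\bs u})|\bs w|^2\,dx .
\]
We have $\scp{Q\times\Lambda\bs w}{\bs w}=\langle Q\times\Lambda^{\frac12}\bs w,\Lambda^{\frac12}\bs w\rangle=0$. Antisymmetrizing in $\xi_2,\xi_3$ therefore gives
\[
\scp{\bs u\times\Lambda\bs w}{\bs w}
=\frac{(2\pi)^n}2\int_{\Gamma_3}(r_2-r_3)\det\big(\hat{\bs v}(\xi_1),\hat{\bs w}(\xi_2),\hat{\bs w}(\xi_3)\big).
\]
As $|r_2-r_3|\le r_1$, this is bounded by $\frac12\int(\Lambda\bs v^\sharp)(\bs w^\sharp)^2\,dx$. By H\"older's inequality and \eqref{eq:Sob},
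\[
\int|g||h|^2\,dx\le\|g\|_{L^{2n}}\|h\|^2_{L^{\frac{4n}{2n-1}}}
\lesssim\|g\|_{\dot H^\sigma}\|h\|_{\dot H^{\frac14}}^2
\le\|g\|_{\dot H^\sigma}\|h\|_{L^2}\|h\|_{\dot H^{\frac12}}.
\]
We apply this with $(g,h)=(\Lambda\bs v^\sharp,\bs w^\sharp)$, $(\Lambda\bs u,\bs w)$ and $(\Lambda\tilde{\bs u},\bs w)$. Young's inequality then yields
\[
\frac{d}{dt}\|\bs w\|_{L^2}^2\le C(n,\lambda)\big(\|\bs u\|^2_{\dot H^{\sigma+1}}+\|\tilde{\bs u}\|^2_{\dot H^{\sigma+1}}\big)\|\bs w\|_{L^2}^2 .
\]
The coefficient is integrable in time by \eqref{eq:class}, so $\bs w=0$ by Gronwall's lemma.
\end{proof}

\section{Estimates in arbitrary dimension}

Fix $\eps>0$. The symbol of $L$ is $m(|\xi|)$, where $m(r)=r/(1+\eps r)$. The function $m$ increases and $m(r)/r$ decreases, so $m$ is subadditive. Thus
\begin{equation}\label{eq:m}
\big|m(|\xi+\eta|)-m(|\xi|)\big|\le m(|\eta|),\qquad
m(R)\,r\le m(r)\,R\quad\text{for }r\le R .
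\end{equation}
For $\bs u\in H^{\sigma+1}_Q$ and $1\le k\le n+1$ we define
\[
N(\bs u)^2=\|\bs u\|_{\dot H^{\frac n2}}^2+\eps\|\bs u\|_{\dot H^{\frac{n+1}2}}^2,
\qquad
D_k(\bs u)=\|L^{\frac12}\bs u\|_{\dot H^{\frac k2}}^2 .
\]
We put $a=|\hat{\bs v}|$ and abbreviate $a_i=a(\xi_i)$, $m_i=m(r_i)$. The quantity $N$ is chosen to match $m$: by the Cauchy-Schwarz inequality and the identity $\rho(1+\eps\rho)^{-3}=m(\rho)m'(\rho)$,
\begin{equation}\label{eq:low}
\int_{|\xi|\le r}m(|\xi|)\,a(\xi)\,d\xi
\lesssim N(\bs u)\left(\int_0^r\frac{\rho\,d\rho}{(1+\eps\rho)^3}\right)^{\frac12}
\le N(\bs u)\,m(r).
\end{equation}

\begin{lemma}\label{lem:multi}
For $\bs u\in H^{\sigma+1}_Q$, $1\le k\le n+1$ and $\ell\in\{3,4\}$,
\[
\int_{\Gamma_\ell}m(r_{\min})\,r_{\max}^k\;a_1\cdots a_\ell\lesssim N(\bs u)^{\ell-2}D_k(\bs u).
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to integrate over $r_1\le\dots\le r_\ell$. There $r_\ell\le3r_{\ell-1}$, because the frequencies sum to zero. Hence
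\[
r_\ell^k\,a_{\ell-1}a_\ell\lesssim r_{\ell-1}^ka_{\ell-1}^2+r_\ell^ka_\ell^2 .
\]
For the term with index $j\in\{\ell-1,\ell\}$ we take $\xi_1,\dots,\xi_{\ell-2},\xi_j$ as variables of integration. Applying \eqref{eq:low} in $\xi_1$, and for $\ell=4$ once more in $\xi_2$, we find
\[
\int_{r_1\le\dots\le r_{\ell-2}\le r_j}m_1\,a_1\cdots a_{\ell-2}\;d\xi_1\cdots d\xi_{\ell-2}\lesssim N(\bs u)^{\ell-2}m_j .
\]
The remaining integral $\int m_jr_j^ka_j^2\,d\xi_j$ is a constant multiple of $D_k(\bs u)$.
\end{proof}

In the next lemma the brackets denote the duality between $H^{\sigma+1}$ and $H^{-\sigma-1}$. The Fourier integrals in its proof converge absolutely, because $m$ is bounded, $a\in L^1$, $|\xi|^{\frac k2}a\in L^2$, and the two largest frequencies are comparable.

\begin{lemma}\label{lem:nonlinear}
For $\bs u\in H^{\sigma+1}_Q$ and $1\le k\le n+1$,
\[
\big|\scp{\bs u\times L\bs u}{\Lambda^k\bs u}\big|\lesssim N(\bs u)D_k(\bs u),\qquad
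\big|\scp{(\bs u\cdot L\bs u)\bs u}{\Lambda^k\bs u}\big|\lesssim N(\bs u)^2D_k(\bs u).
\]
\end{lemma}

\begin{proof}
We show that both expressions are dominated by the integral in Lemma \ref{lem:multi}, with $\ell=3$ and $\ell=4$ respectively.

\emph{The Hamiltonian term.} As before, $\scp{Q\times L\bs v}{\Lambda^k\bs v}=0$ by skew-symmetry. What is left is a constant multiple of
\[
\int_{\Gamma_3}m_2r_3^k\det\big(\hat{\bs v}(\xi_1),\hat{\bs v}(\xi_2),\hat{\bs v}(\xi_3)\big).
\]
Averaging over the six permutations of the variables replaces $m_2r_3^k$ by $M/6$, where
\[
M=\det\begin{pmatrix}1&1&1\\ m_1&m_2&m_3\\ r_1^k&r_2^k&r_3^k\end{pmatrix}
=(m_2-m_1)(r_3^k-r_2^k)-(m_3-m_2)(r_2^k-r_1^k).
\]
Since $|M|$ is symmetric, we may assume $r_1\le r_2\le r_3$ in estimating it. Then $r_3-r_2\le r_1$, and \eqref{eq:m} gives
\[
|M|\le k\,m_3\,r_1r_3^{k-1}+m_1r_3^k\le(k+1)\,m(r_{\min})\,r_{\max}^k .
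\]

\emph{The projection term} equals $\scp{\bs u\cdot L\bs u}{\bs u\cdot\Lambda^k\bs u}$. The constraint $|\bs u|=1$ says that $Q\cdot\bs v=-\frac12|\bs v|^2$. If $A$ is $L$ or $\Lambda^k$, with symbol $q$, it follows that $\bs u\cdot A\bs u=\bs v\cdot A\bs v-\frac12A|\bs v|^2$, that is,
\[
\widehat{\bs u\cdot A\bs u}\,(\xi)=\frac12\int_{\eta+\zeta=\xi}\big(q(\eta)+q(\zeta)-q(\eta+\zeta)\big)\,\hat{\bs v}(\eta)\cdot\hat{\bs v}(\zeta).
\]
The integrand is symmetric in $\eta$ and $\zeta$, so we may restrict to $|\eta|\le|\zeta|$. For $A=L$ the factor in parentheses is then at most $2m(|\eta|)$ in modulus, by \eqref{eq:m}. For $A=\Lambda^k$ it is $\lesssim|\eta||\zeta|^{k-1}$, by the mean value theorem. Consequently
\[
\big|\scp{\bs u\cdot L\bs u}{\bs u\cdot\Lambda^k\bs u}\big|
\lesssim\int_{\Gamma_4\cap\{r_1\le r_2,\ r_3\le r_4\}}m_1\,r_3\,r_4^{k-1}\;a_1a_2a_3a_4 .
\]
On this set $r_{\min}$ is $r_1$ or $r_3$, and in the latter case $m_1r_3\le m_3r_1$ by \eqref{eq:m}. In both cases $m_1r_3r_4^{k-1}\le m(r_{\min})r_{\max}^k$.
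\end{proof}

\begin{proposition}\label{prop:reg}
There is $\delta=\delta(n,\lambda)>0$, independent of $\eps$, such that for $\bs u_0\in H^{\sigma+1}_Q$ with $N(\bs u_0)<\delta$ equation \eqref{eq:reg} has a solution $\bs u\in C^1([0,\infty);H^{\sigma+1}_Q)$ with $\bs u(0)=\bs u_0$. For all $t>0$ it satisfies
\begin{gather}
N(\bs u(t))^2+\lambda\int_0^t\|\bs u\|_{\dot H^{\sigma+1}}^2\,ds\le\delta^2,
\qquad
\lambda t\,\|\bs u(t)\|_{\dot H^{\sigma+1}}^2\le\delta^2,\label{eq:apriori1}\\
\frac1{(1+\lambda)^{2}}\int_0^t\|\del_t\bs u\|_{L^2}^2\,ds\le\int_0^t\|L\bs u\|_{L^2}^2\,ds\le\frac1\lambda\|\bs u_0\|_{\dot H^{\frac12}}^2 .\label{eq:apriori2}
\end{gather}
\end{proposition}

\begin{proof}
The space $H^{\sigma+1}$ is a Banach algebra on which $L$ is bounded. So the right-hand side of \eqref{eq:reg}, as a function of $\bs v\in H^{\sigma+1}$, is Lipschitz on bounded sets. There is thus a maximal solution, and it is global unless $\|\bs v\|_{H^{\sigma+1}}$ becomes unbounded in finite time. Since $\bs u\cdot\del_t\bs u=0$ pointwise, we have $|\bs u|=1$. Hence \eqref{eq:LLG2} holds with $L$ in place of $\Lambda$. Testing with $\Lambda^k\bs u$ and using Lemma \ref{lem:nonlinear}, we obtain
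\[
\frac{d}{dt}\|\bs u\|_{\dot H^{\frac k2}}^2+2\lambda D_k(\bs u)\le C\big(N(\bs u)+\lambda N(\bs u)^2\big)D_k(\bs u)
\]
for $1\le k\le n+1$, with $C=C(n)$. Choose $\delta>0$ with $C(\delta+\lambda\delta^2)\le\lambda$. As long as $N(\bs u)\le\delta$,
\begin{equation}\label{eq:mono}
\frac{d}{dt}\|\bs u\|_{\dot H^{\frac k2}}^2+\lambda D_k(\bs u)\le0 .
\end{equation}
Because $m(r)(r^n+\eps r^{n+1})=r^{n+1}$, the cases $k=n$ and $k=n+1$ combine to
\[
\frac{d}{dt}N(\bs u)^2+\lambda\|\bs u\|_{\dot H^{\sigma+1}}^2\le0 .
\]
The continuous function $N(\bs u(t))$ starts below $\delta$ and therefore never reaches it. So \eqref{eq:mono} and the first bound in \eqref{eq:apriori1} hold on the whole interval of existence. The second bound follows from the first, since $\|\bs u\|_{\dot H^{\sigma+1}}$ is nonincreasing by \eqref{eq:mono} with $k=n+1$. The case $k=1$ gives \eqref{eq:apriori2}, because $|\del_t\bs u|\le(1+\lambda)|L\bs u|$ and $\|L\bs u\|_{L^2}^2\le D_1(\bs u)$. Finally, \eqref{eq:apriori2} bounds $\|\bs v\|_{L^2}$ on finite time intervals, and \eqref{eq:mono} bounds $\|\bs v\|_{\dot H^{\sigma+1}}$. The solution is therefore global.
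\end{proof}

\section{Proof of the main result}

We first approximate the initial data.

\begin{lemma}\label{lem:data}
Let $\bs u_0\in H^{\frac n2}_Q$. For small $\eps>0$ there are $\bs u_0^\eps\in H^{\sigma+1}_Q$ such that
\[
\|\bs u_0^\eps-\bs u_0\|_{H^{\frac n2}}\to0\quad\text{and}\quad\eps\|\bs u_0^\eps\|_{\dot H^{\sigma+1}}^2\to0\qquad\text{as }\eps\to0 .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B_1)$ be real and even with $\chi=1$ on $B_{1/2}$. Define $\bs w=Q+\chi(\eps D)(\bs u_0-Q)$, where $\chi(\eps D)$ has symbol $\chi(\eps\xi)$. Then $\|\bs w\|_{L^\infty}\lesssim1$. By dominated convergence in Fourier space, the two asserted limits hold with $\bs w$ in place of $\bs u_0^\eps$, and moreover
\[
\tau:=\eps^{-\frac n2}\|\bs w-\bs u_0\|_{L^2}\to0 .
\]
The function $\rho=1-|\bs w|^2=(\bs u_0-\bs w)\cdot(\bs u_0+\bs w)$ satisfies $\|\rho\|_{L^2}\lesssim\eps^{\frac n2}\tau$, and $\hat\rho$ is supported in $B_{2/\eps}$. Hence $\|\rho\|_{L^\infty}\le\|\hat\rho\|_{L^1}\lesssim\tau$. For small $\eps$ we thus have $|\rho|\le\frac12$ and may set
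\[
\bs u_0^\eps=\frac{\bs w}{|\bs w|}=(1-\rho)^{-\frac12}\bs w=\bs w+\sum_{j\ge1}c_j\rho^j\bs w,\qquad 0<c_j\le1 .
\]
The $j$-th term has $L^2$ norm $\lesssim2^{-j}\eps^{\frac n2}\tau$ and Fourier support in $B_{(2j+1)/\eps}$. Summing over $j$ gives $\|\bs u_0^\eps-\bs w\|_{H^s}\lesssim\eps^{\frac n2-s}\tau$ for $s=\frac n2$ and $s=\frac{n+1}2$, which proves the lemma.
\end{proof}

Now take $\delta$ from Proposition \ref{prop:reg}, and let $\bs u_0$ be as in Theorem \ref{thm:main}. Uniqueness is Proposition \ref{prop:unique}. In the rest of this section, implicit constants may depend on $\lambda$ as well as on $n$.

\subsection*{Existence}
By Lemma \ref{lem:data}, $N(\bs u_0^\eps)<\delta$ for small $\eps$, and $\|\bs u_0^\eps-Q\|_{H^{\frac12}}$ stays bounded. Let $\bs u^\eps=Q+\bs v^\eps$ be the corresponding solutions of \eqref{eq:reg}. By \eqref{eq:apriori1} and \eqref{eq:apriori2}, the family $\bs v^\eps$ is bounded in $H^1(\R^n\times(0,T))$ for every $T<\infty$. Along a sequence $\eps\to0$ it converges weakly in these spaces and, by Rellich's theorem, almost everywhere. Call the limit $\bs v$ and put $\bs u=Q+\bs v$. Then $|\bs u|=1$. Also $\bs v^\eps(t)\rightharpoonup\bs v(t)$ in $L^2$ for every $t\ge0$, since taking the trace at time $t$ is a bounded linear map. In particular $\bs u(0)=\bs u_0$.

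The functions $L\bs u^\eps$ are bounded in $L^2(\R^n\times(0,\infty))$. They converge weakly to $\Lambda\bs u$, because $L\phi\to\Lambda\phi$ in $L^2$ for every test function $\phi$. In \eqref{eq:reg} they are multiplied by matrices that converge boundedly almost everywhere. We can therefore pass to the limit, and $\bs u$ solves \eqref{eq:LLG}. By weak lower semicontinuity,
\begin{equation}\label{eq:limit}
\|\bs u(t)\|_{\dot H^{\frac n2}}\le\delta,\qquad
\|\bs u(t)\|_{\dot H^{\sigma+1}}\le\frac\delta{\sqrt{\lambda t}}\qquad\text{for all }t>0,
\end{equation}
and $\|\bs u\|_{\dot H^{\sigma+1}}$, $\|\Lambda\bs u\|_{L^2}$ and $\|\del_t\bs u\|_{L^2}$ belong to $L^2(0,\infty)$. This proves \eqref{eq:decay} and $\nabla\bs u\in L^2((0,\infty);H^\sigma)$.

\subsection*{Regularity}
Applying Lemma \ref{lem:product} of the appendix to each vector product in \eqref{eq:LLG}, we get
\begin{equation}\label{eq:dt}
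\|\del_t\bs u\|_{\dot H^\sigma}\lesssim\|\bs u\|_{\dot H^{\sigma+1}}\qquad\text{for almost every }t .
\end{equation}
Hence $\del_t\bs u\in L^2((0,\infty);H^\sigma)$, and \eqref{eq:LM} shows that $\bs u\in C^0([0,\infty);H^{\frac n2}_Q)$. Thus $\bs u$ belongs to the class \eqref{eq:class}.

For $s,t\ge t_0>0$, the bounds \eqref{eq:limit} and \eqref{eq:dt} give
\[
\|\bs u(t)-\bs u(s)\|_{\dot H^\sigma}\lesssim t_0^{-\frac12}|t-s|,\qquad
\|\bs u(t)\|_{\dot H^{\sigma+1}}+\|\bs u(s)\|_{\dot H^{\sigma+1}}\lesssim t_0^{-\frac12}.
\]
The two inequalities in \eqref{eq:Agmon} turn this into the H\"older estimate
\[
|\bs u(x,t)-\bs u(y,s)|\lesssim t_0^{-\frac12}\big(|x-y|+|t-s|\big)^{\frac12}.
\]

\subsection*{Long-time behaviour}
For $t>T>0$, we obtain from \eqref{eq:Agmon}, \eqref{eq:limit} and the Cauchy-Schwarz inequality in time
\[
\|\bs v(t)\|_{L^\infty}^2\lesssim t^{-\frac12}\|\bs v(t)\|_{\dot H^\sigma}
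\le t^{-\frac12}\|\bs v(T)\|_{\dot H^\sigma}+\left(\int_T^\infty\|\del_t\bs u\|_{\dot H^\sigma}^2\,ds\right)^{\frac12}.
\]
Letting first $t\to\infty$ and then $T\to\infty$ shows that $\bs u(t)\to Q$ uniformly. This completes the proof of Theorem \ref{thm:main}. \qed

\setcounter{equation}{0}
\renewcommand\theequation{A.\arabic{equation}}

\appendix
\section{}\label{appendix}

Here are the standard facts on Sobolev spaces used above, see \cite{BCD,LM}. First, there is the Sobolev inequality
\begin{equation}\label{eq:Sob}
\|f\|_{L^{\frac{2n}{n-2s}}}\lesssim\|f\|_{\dot H^s}\qquad\text{for }f\in H^s(\R^n),\quad 0\le s<\frac n2,
\end{equation}
which we need for $s=\frac14$, for $s=\sigma$ and, if $n\ge2$, for $s=\frac12$. Second, $H^{\sigma+1}(\R^n)$ is a Banach algebra. Its elements have integrable Fourier transforms and satisfy the inequalities of Agmon and Morrey,
\begin{equation}\label{eq:Agmon}
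\|f\|_{L^\infty}^2\lesssim\|f\|_{\dot H^\sigma}\|f\|_{\dot H^{\sigma+1}},\qquad
|f(x)-f(y)|\lesssim|x-y|^{\frac12}\|f\|_{\dot H^{\sigma+1}} .
\end{equation}
Both follow by splitting the Fourier inversion integral at $|\xi|=R$, applying the Cauchy-Schwarz inequality and optimizing in $R$. Third, for $T<\infty$,
\begin{equation}\label{eq:LM}
L^2\big((0,T);H^{\sigma+1}\big)\cap H^1\big((0,T);H^\sigma\big)\subset C^0\big([0,T];H^{\sigma+\frac12}\big),
\end{equation}
see \cite[Chapter 1, Theorem 3.1]{LM}.

The following product estimate is also well known, and we include its short proof. It holds in the same way for any bilinear product in place of $\times$.

\begin{lemma}\label{lem:product}
For $\bs u\in H^{\frac n2}_Q$ and $\bs f\in H^\sigma(\R^n;\R^3)$ we have $\bs u\times\bs f\in H^\sigma$ and
\[
\|\bs u\times\bs f\|_{\dot H^\sigma}\lesssim\big(1+\|\bs u\|_{\dot H^{\frac n2}}\big)\|\bs f\|_{\dot H^\sigma}.
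\]
\end{lemma}

\begin{proof}
For $n=1$ we have $\sigma=0$, and the claim follows from $|\bs u|=1$. Let $n\ge2$, so that $\sigma\ge\frac12$. Distinguishing $|\eta|\ge|\zeta|/2$ from $|\eta|<|\zeta|/2$, we see that
\[
\big||\eta+\zeta|^\sigma-|\zeta|^\sigma\big|\lesssim|\eta|^\sigma+|\eta|^{\frac12}|\zeta|^{\sigma-\frac12}.
\]
By Plancherel's theorem,
\[
\|\Lambda^\sigma(\bs u\times\bs f)-\bs u\times\Lambda^\sigma\bs f\|_{L^2}
\lesssim\|(\Lambda^\sigma\bs v^\sharp)\,\bs f^\sharp\|_{L^2}+\|(\Lambda^{\sigma-\frac12}\bs f^\sharp)(\Lambda^{\frac12}\bs v^\sharp)\|_{L^2}.
\]
H\"older's inequality and \eqref{eq:Sob} give $\|gh\|_{L^2}\lesssim\|g\|_{\dot H^{\frac12}}\|h\|_{\dot H^\sigma}$. So each term on the right is $\lesssim\|\bs u\|_{\dot H^{\frac n2}}\|\bs f\|_{\dot H^\sigma}$. It remains to note that $\|\bs u\times\Lambda^\sigma\bs f\|_{L^2}\le\|\bs f\|_{\dot H^\sigma}$.
\end{proof}

\end{document}
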